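\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Optimal Approximate Polytope Membership by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An approximate polytope membership query asks whether a point $q$ lies in a preprocessed convex polytope $K \subset \RE^d$. The dimension is constant, and either answer is allowed if $q$ is outside $K$ but within distance $\eps \cdot \diam(K)$ of it. Arya, da~Fonseca, and Mount showed that query time $O(\log\frac{1}{\eps})$ and space $O(1/\eps^{(d-1)/2})$ can be achieved together. Their proof and its later simplifications are built on ellipsoids derived from Macbeath regions, and each needs a substantial theorem to count these ellipsoids.

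We give a short and elementary proof of the same result. The data structure is a table that lists the nearest point of $K$ for each point of a grid on the surface of a surrounding cube. A query runs a cutting-plane search for a grid point that is closer to $q$ than to $K$.
\end{abstract}

\section{Introduction} \label{s:intro}

Testing whether a point belongs to a convex set is one of the basic operations of geometric computing. Let $K$ be a convex polytope in $\RE^d$, where $d$ is a constant, and let $\eps > 0$. An \emph{$\eps$-approximate polytope membership query} for a point $q$ must be answered ``yes'' if $q \in K$ and ``no'' if $\dist(q,K) > \eps \cdot \diam(K)$. In the remaining case both answers are correct. The goal is to preprocess $K$ so that queries are fast and storage is small, however many facets $K$ has.

Two classical constructions each meet one of these goals. Dudley~\cite{Dud74}, and in dual form Bronshteyn and Ivanov~\cite{BrI76}, approximate $K$ by projecting onto it a $\sqrt{\eps}$-dense sample of a surrounding sphere. This takes only $O(1/\eps^{(d-1)/2})$ space, but the obvious query algorithm examines the whole sample. The grid method of Bentley, Faust, and Preparata~\cite{BFP82} answers queries quickly, but it takes $O(1/\eps^{d-1})$ space. Arya, da~Fonseca, and Mount first obtained trade-offs between the two~\cite{AFM18}, and then proved that no trade-off is needed~\cite{AFM17a}. Their structure is a hierarchy of ellipsoids approximating Macbeath regions, and its size is bounded through the cap-covering analysis of~\cite{AFM17b}.

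Abdelkader and Mount have simplified this solution twice. In~\cite{AbM18} they recast the hierarchy as a sequence of Delone sets in the Hilbert metric of $K$, still relying on cap coverings for the space bound. In~\cite{AbM24}, which contains the simplest proof known to us, they replace the hierarchy by a single cover, through which the query walks along a ray. There the space bound is derived from a deep theorem on the growth of volume in Hilbert geometries (see Tholozan~\cite{Tho17}). All three proofs use John ellipsoids, the expansion-containment property of Macbeath regions, and a packing argument that bounds the degree of a graph.

In this paper we show that the classical sample is already an optimal data structure, provided that it is taken from a grid and stored in an array. This gives a new proof of the main theorem of~\cite{AFM17a}.

\begin{thm} \label{thm:main}
Let $K$ be a convex polytope in $\RE^d$, and let $0 < \eps \le 1$. Then $K$ can be preprocessed for $\eps$-approximate polytope membership queries with
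\[
  \text{Query time: } O\!\left(\log \frac{1}{\eps}\right)
  \qquad\text{and}\qquad
  \text{Space: } O\!\left(\frac{1}{\eps^{(d-1)/2}}\right).
\]
\end{thm}

The idea is to consider the Voronoi cell of the query point, that is, the set of points closer to $q$ than to $K$. If $q \in K$, this set is empty. If $q$ is at distance more than $\eps$ from a body of unit diameter, the set is convex and meets the surface of a surrounding cube in a patch of width $\Omega(\sqrt{\eps})$. We search for this patch. When a grid point $z$ fails to lie in it, the bisector between $q$ and the stored nearest point of $z$ separates $z$ from the patch. The table is therefore a separation oracle, and a cutting-plane method needs only $O(\log\frac{1}{\eps})$ probes. The space bound is just the number of grid points. The only fact about $K$ that we use is that it lies on one side of the hyperplane through the nearest point to $q$, orthogonal to the segment joining the two.

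The ingredients have well-known sources. The table and the estimate in Lemma~\ref{lem:target} follow Dudley and Bronshteyn--Ivanov, and grid versions of their sample appear in Chan's coreset constructions~\cite{Cha06}. Searching with an imprecise separation oracle is standard in convex optimization~\cite{GLS88}. Lemma~\ref{lem:shrink} is the simplex-shrinking step of Yamnitsky and Levin~\cite{YaL82}, which we prove here with rounded coefficients. In related work, Har-Peled et al.~\cite{HKMR16} decide approximate membership with $O(1/\eps^2)$ nearest-neighbor probes in any dimension, and Chen, Mao, and Zhang~\cite{CMZ26} answer support queries arising in integer programming by a centerpoint search over a table indexed by the points of a box. Our contribution is the reduction of membership to a search for the query's Voronoi cell in the classical sample, which we have not seen before.

The query algorithm is deterministic and runs on the standard real RAM~\cite{EHM20}, which has exact arithmetic and comparisons on reals, and integer arithmetic on words of $O(\log\frac{1}{\eps})$ bits. It does not use the floor function on reals. Unlike the structures above based on Macbeath regions, which only follow pointers, it does index into arrays. The proof applies to every compact convex set. We treat only the membership theorem, and do not revisit the ray-shooting and nearest-neighbor results of~\cite{AFM17a}.

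Section~\ref{s:prelim} proves three short geometric lemmas. Section~\ref{s:ds} describes the table and the search, and derives Theorem~\ref{thm:main}.

\section{Geometric Preliminaries} \label{s:prelim}

The case $d = 1$ is trivial, so let $k = d-1 \ge 1$. Hidden constants depend only on $d$, and logarithms in asymptotic bounds are taken to be at least $1$. For $z \in \RE^d$, let $\pi(z)$ be the point of $K$ nearest to $z$.

\subsection{Scaling and the Grid.}

We choose units in which the grid is the integer lattice. Let
\[
  r = 2\sqrt{d} \qquad\text{and}\qquad N = \left\lceil r/\sqrt{\eps} \,\right\rceil,
  \qquad\text{so that}\qquad N \ge r \quad\text{and}\quad \eps N^2 \ge r^2 .
\]
Translate and scale space so that $K$ contains the origin and $\diam(K) = N$. The same map is applied to each query point in constant time. We must now answer ``no'' whenever $\dist(q,K) > \eps N$.

Let $Q = [-3N,3N]^d$. A \emph{grid point} is a point of $\partial Q$ with integer coordinates. The grid points subdivide each facet of $Q$ into $k$-dimensional unit cubes, which we call \emph{cells}.

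\subsection{Witnesses and Targets.}

Fix a query point $q$. A point $z \in \RE^d$ is a \emph{witness} if $\|z-q\| < \dist(z,K)$. If $q \in K$, there are no witnesses. A cell $T$ is a \emph{target} if every point of $\RE^d$ within distance $\sqrt{d}$ of $T$ is a witness. The first lemma shows that a target exists when we need one.

\begin{lem} \label{lem:target}
If $\|q\| \le N$ and $\dist(q,K) > \eps N$, then some cell is a target.
\end{lem}

\begin{proof}
Let $\delta = \dist(q,K)$, and let $u = (q - \pi(q))/\delta$. By convexity, every $x \in K$ satisfies $u \cdot (x - \pi(q)) \le 0$, that is, $u \cdot (q-x) \ge \delta$. The ray from $q$ in direction $u$ leaves $Q$ at a point $c$ with $\|c-q\| \ge 2N$. Let $T$ be a cell containing $c$.

Any point $z$ within distance $\sqrt{d}$ of $T$ is within distance $r$ of $c$. Hence $z - q = s u + y$, where $y$ is orthogonal to $u$, $\|y\| \le r$, and $s \ge 2N - r \ge N$. For every $x \in K$ we have $\|z-x\| \ge u \cdot (z-x) \ge s + \delta$. Therefore
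\[
  \dist(z,K)^2 ~\ge~ s^2 + 2 s \delta ~>~ s^2 + \eps N^2 ~\ge~ s^2 + r^2 ~\ge~ \|z-q\|^2 ,
\]
and $z$ is a witness.
\end{proof}

The search will want to probe an arbitrary point $w$, but the table can only be consulted at a nearby grid point $z$. The next lemma shows that a failed probe at $z$ still gives a valid cut through $w$.

\begin{lem} \label{lem:cut}
Let $T$ be a target, and let $\|z-w\| \le \sqrt{d}$. If $z$ is not a witness, then $(\pi(z)-q) \cdot (x-w) < 0$ for all $x \in T$.
\end{lem}

\begin{proof}
Let $p = \pi(z)$. The function $f(y) = \|y-q\|^2 - \|y-p\|^2$ is affine, with gradient $2(p-q)$. Since $z$ is not a witness, $f(z) \ge 0$. The point $z' = x + (z-w)$ is within distance $\sqrt{d}$ of $T$, so it is a witness, and $p \in K$ gives $f(z') < 0$. Thus $2(p-q) \cdot (x-w) = f(z') - f(z) < 0$.
\end{proof}

\subsection{Shrinking a Simplex.}

The last lemma, essentially due to Yamnitsky and Levin~\cite{YaL82}, encloses half of a simplex in a smaller simplex. We restrict its coefficients to a fixed finite set so that the search can compute table indices with small integers. Here $\vol$ denotes $k$-dimensional volume.

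\begin{lem} \label{lem:shrink}
There are a positive integer $L$ and a real $0 < \theta < 1$, depending only on $k$, with the following property. Let $S$ be a $k$-simplex with centroid $w$, and let $a$ be a vector such that $a \cdot x$ is not constant on $S$. In constant time we can label the vertices of $S$ as $v_0, \ldots, v_k$ and find $t_1, \ldots, t_k \in \{\frac{1}{L}, \frac{2}{L}, \ldots, \frac{2L}{L}\}$ such that the simplex $S'$ with vertices $v_0$ and $v_0 + t_i(v_i - v_0)$, $1 \le i \le k$, satisfies
\[
  S' ~\supseteq~ \{x \in S : a \cdot (x-w) \le 0\}
  \qquad\text{and}\qquad
  \vol(S') ~\le~ \theta \cdot \vol(S).
\]
\end{lem}

\begin{proof}
Let $v_0$ be a vertex minimizing $a \cdot v_0$, so that $a \cdot (w - v_0) > 0$. Let $\beta = 1/(2k^2)$, and for $1 \le i \le k$ define
\[
  b_i = \frac{a \cdot (v_i - v_0)}{a \cdot (w - v_0)}
  \qquad\text{and}\qquad
  m_i = (1-\beta) + \beta b_i .
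\]
The $b_i$ are nonnegative and, because $w$ is the centroid, they sum to $k+1$. Hence $\frac12 \le m_i \le \frac32$. Let $t_i$ be the least multiple of $1/L$ with $t_i m_i \ge 1$. Then $0 < t_i \le 2$, so $t_i$ can be found with $2L$ comparisons, and $t_i m_i \le 1 + 2/L$.

A point $x \in S$ has the form $v_0 + \sum_i s_i (v_i - v_0)$ with $s_i \ge 0$ and $\sum_i s_i \le 1$. If $a \cdot (x-w) \le 0$, then also $\sum_i b_i s_i \le 1$. Combining the two inequalities gives $\sum_i s_i/t_i \le \sum_i m_i s_i \le 1$, which says that $x \in S'$.

To bound the volume, expand $\prod_i m_i$ and keep only the terms of degree at most one in the $b_i$:
\[
  \prod_i m_i ~\ge~ (1-\beta)^{k-1}(1 + k\beta)
  ~\ge~ \big(1-(k-1)\beta\big)(1+k\beta)
  ~=~ 1 + \beta - k(k-1)\beta^2
  ~\ge~ 1 + \frac{\beta}{2}.
\]
Thus $\vol(S')/\vol(S) = \prod_i t_i \le (1+2/L)^k/(1+\beta/2)$. We let $\theta$ be this last quantity, and choose $L$ large enough that $\theta < 1$.
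\end{proof}

\section{The Data Structure} \label{s:ds}

We now assemble the lemmas. Section~\ref{ss:construct} defines the table and bounds its size. Section~\ref{ss:query} gives the query algorithm and proves that it is correct and takes logarithmic time.

\subsection{Construction and Storage Space.} \label{ss:construct}

For each facet $F$ of $Q$, we store a $k$-dimensional array holding $\pi(z)$ for every grid point $z \in F$. This is the entire data structure, and building it takes one nearest-point computation per entry. The number of entries is
\[
  2d\,(6N+1)^{d-1} ~=~ O\big(1/\eps^{(d-1)/2}\big).
\]

\subsection{Query Processing.} \label{ss:query}

For a facet $F$ of $Q$, let $S_F$ be the $k$-simplex obtained by taking a corner of $F$ and stretching the $k$ edges of $F$ that leave it by a factor of $k$. This simplex contains $F$, has integer vertices, and has volume at most $(6kN)^k$. Let $\tau$ be the least integer with $\theta^{\tau} (6kN)^k < 1$. Note that $\tau = O(\log N) = O(\log\frac{1}{\eps})$.

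Given $q$, we answer ``no'' at once if $\|q\| > N$. Otherwise we search each of the $2d$ facets $F$ in turn, by setting $S = S_F$ and performing $\tau$ rounds of the following steps, where $w$ denotes the centroid of the current simplex $S$.
\begin{enumerate}
\item[(1)] If $w \notin F$, choose a coordinate $j$ with $|w_j| > 3N$ and set $a = w_j e_j$, where $e_j$ is the $j$th unit vector.

\item[(2)] If $w \in F$, round its coordinates down to obtain a grid point $z \in F$, and look up $\pi(z)$. If $\|z-q\|^2 < \|z-\pi(z)\|^2$, answer ``no'' and stop. Otherwise set $a = \pi(z) - q$.

\item[(3)] If $a \cdot x$ is constant on $S$, abandon this facet. Otherwise replace $S$ by the simplex $S'$ of Lemma~\ref{lem:shrink}.
\end{enumerate}
If all the searches end without an answer, we answer ``yes.''

\begin{lem} \label{lem:correct}
The algorithm answers ``yes'' if $q \in K$, and ``no'' if $\dist(q,K) > \eps N$.
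\end{lem}

\begin{proof}
If $q \in K$, then $\|q\| \le N$ and there are no witnesses, so the answer is ``yes.''

Suppose that $\dist(q,K) > \eps N$ and yet the answer is ``yes.'' Then $\|q\| \le N$, and by Lemma~\ref{lem:target} some facet $F$ contains a target $T$. Consider the search of $F$. Initially $T \subseteq S$. In every round we have
\[
  a \cdot (x-w) < 0 \qquad\text{for all } x \in T.
\]
In step~(1) this holds because $|x_j| \le 3N < |w_j|$. In step~(2) it holds by Lemma~\ref{lem:cut}, since no witness was found. So if $T \subseteq S$ at the start of a round, then $a \cdot x$ is not constant on $S$, the facet is not abandoned, and $T \subseteq S'$ by Lemma~\ref{lem:shrink}. After $\tau$ rounds we obtain $1 = \vol(T) \le \vol(S) \le \theta^{\tau}(6kN)^k < 1$, a contradiction.
\end{proof}

It remains to bound the running time. The one point that needs care is the rounding in step~(2).

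\begin{lem} \label{lem:time}
The algorithm runs in $O(\log\frac{1}{\eps})$ time.
\end{lem}

\begin{proof}
There are at most $2d\tau$ rounds, each consisting of $O(1)$ arithmetic operations and comparisons, and at most one rounding and one lookup. Every new vertex has the form $(1-t)v_0 + t v_i$, where $0 < t \le 2$ and $Lt$ is an integer. Hence after $\ell$ rounds the vertex coordinates are fractions with denominator $L^{\ell}$ and absolute value at most $3^{\ell} \cdot 6kN$. Since $\ell \le \tau = O(\log N)$, their numerators and denominators have $O(\log N)$ bits, and we maintain them exactly as integers. The same holds for $w$, whose denominator is $d L^{\ell}$. Rounding a coordinate of $w$ is therefore a single division of integers of $O(\log N)$ bits, which takes constant time.%
\footnote{An instruction for integer division is not essential. These integers have $O(1)$ digits in base $\lceil N^{1/3} \rceil$, and the digit operations of schoolbook arithmetic fit in tables of size $O(N)$, which is within the space bound.}
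\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time}, together with the count in Section~\ref{ss:construct}, prove Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AbM18}
A.~Abdelkader and D.~M. Mount.
Economical Delone sets for approximating convex bodies.
In \emph{Proc. 16th Scand. Sympos. Workshops Algorithm Theory}, pages 4:1--4:12, 2018.

\bibitem{AbM24}
A.~Abdelkader and D.~M. Mount.
Convex approximation and the Hilbert geometry.
In \emph{Proc. Sympos. Simplicity in Algorithms}, 2024. Also arXiv:2607.28885, 2026.

\bibitem{AFM17a}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
Optimal approximate polytope membership.
In \emph{Proc. 28th ACM-SIAM Sympos. Discrete Algorithms}, 2017. arXiv:1612.01696.

\bibitem{AFM17b}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
On the combinatorial complexity of approximating polytopes.
\emph{Discrete Comput. Geom.}, 58:849--870, 2017.

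\bibitem{AFM18}
S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
Approximate polytope membership queries.
\emph{SIAM J. Comput.}, 47:1--51, 2018. Preliminary version in STOC 2011.

\bibitem{BFP82}
J.~L. Bentley, M.~G. Faust, and F.~P. Preparata.
Approximation algorithms for convex hulls.
\emph{Commun. ACM}, 25:64--68, 1982.

\bibitem{BrI76}
E.~M. Bronshteyn and L.~D. Ivanov.
The approximation of convex sets by polyhedra.
\emph{Siberian Math. J.}, 16:852--853, 1976.

\bibitem{Cha06}
T.~M. Chan.
Faster core-set constructions and data-stream algorithms in fixed dimensions.
\emph{Comput. Geom. Theory Appl.}, 35:20--35, 2006.

\bibitem{CMZ26}
L.~Chen, Y.~Mao, and G.~Zhang.
Bounded integer programming via min-plus convolution.
arXiv:2611.24386, 2026.

\bibitem{Dud74}
R.~M. Dudley.
Metric entropy of some classes of sets with differentiable boundaries.
\emph{J. Approx. Theory}, 10:227--236, 1974.

\bibitem{EHM20}
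J.~Erickson, I.~van~der Hoog, and T.~Miltzow.
Smoothing the gap between NP and $\exists\RE$.
In \emph{Proc. 61st IEEE Sympos. Found. Comput. Sci.}, 2020. arXiv:1912.02278.

\bibitem{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{HKMR16}
S.~Har-Peled, N.~Kumar, D.~M. Mount, and B.~Raichel.
Space exploration via proximity search.
\emph{Discrete Comput. Geom.}, 56, 2016. arXiv:1412.1398.

\bibitem{Tho17}
N.~Tholozan.
Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\RE)$.
\emph{Duke Math. J.}, 166:1377--1403, 2017.

\bibitem{YaL82}
B.~Yamnitsky and L.~A. Levin.
An old linear programming algorithm runs in polynomial time.
In \emph{Proc. 23rd IEEE Sympos. Found. Comput. Sci.}, pages 327--328, 1982.

\end{thebibliography}

\end{document}
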